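\documentclass[11pt, reqno]{amsart}

\usepackage[top=3.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
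\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\biv}{{\textstyle\bigwedge^2}\rT}

\begin{document}

\title[Twisted varieties in families of categories]{Twisted Varieties in Families of Categories and Algebraic Lifts of Fourier--Mukai Partners}
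\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cC$ be a smooth and proper category over a noetherian base. We show that the embeddings into $\cC$ of twisted derived categories of smooth proper algebraic spaces $Y$ are parametrized by an algebraic space. It is unramified over the base and is \'etale locally cut out by $h^0(Y,\bigwedge^2\rT_Y)$ equations. In particular, being the twisted derived category of a space without bivector fields is an open condition, in any characteristic.

We apply this to Lieblich's question on the derived invariance of liftability. If $X$ lifts to a henselian local ring, then so does every $Y$ without bivector fields whose derived category embeds into that of $X$, and the lift is algebraic rather than merely formal. If the canonical or the anticanonical bundle of $X$ is big, no vanishing hypothesis is needed, and the lifts of $X$ are in bijection with those of any Fourier--Mukai partner.
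\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Suppose that a family of categories has one member of the form $\Perf(Y)$, where $Y$ is a smooth proper variety. A basic problem is to decide which of the nearby members also come from varieties. To first order the answer is given by Toda's description of $\mathrm{HH}^2(Y)$ in \cite{Toda}. The classes in $\rH^1(Y,\rT_Y)$ move $Y$, those in $\rH^2(Y,\cO_Y)$ introduce a gerbe, and only the bivector fields $\rH^0(Y,\biv_Y)$ lead out of the world of twisted varieties. In mixed characteristic the problem is closely tied to a question of Lieblich.

\begin{question}[see {\cite[Question 2.7]{AntieauBragg}}]\label{question-lieblich}
Among smooth proper varieties in characteristic $p>0$, is the existence of a lift (to characteristic $0$, or to a given thickening of the ground field) preserved by derived equivalence?
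\end{question}

Moore \cite{Moore} and Kurama \cite{Kurama} approached this by comparing formal moduli problems. Kurama's result \cite[Theorem 1.2]{Kurama} says that if $X$ lifts to an artinian ring, then so does any Fourier--Mukai partner $Y$ with $\rH^0(Y,\biv_Y)=0$.

Two things remain to be done. First, a variety in characteristic $0$ is not obtained from lifts to artinian rings unless one can algebraize, and there is no reason for an ample line bundle to lift when $\rH^2(Y,\cO_Y)\neq0$. For the same reason, infinitesimal results say nothing about the other members of an actual family of categories. Second, the vanishing hypothesis excludes many varieties, such as all toric varieties of dimension at least two. Our main application addresses both points. A \emph{lift} always means a smooth proper algebraic space with an identification of its closed fiber.

\begin{theorem}[Theorems \ref{theorem-lifting} and \ref{theorem-bijection}]\label{theorem-intro-lifting}
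Let $A$ be a henselian noetherian local ring with residue field $k$, and let $X,Y$ be smooth proper varieties over $k$.
\begin{enumerate}
\item Assume that $\rH^0(Y,\biv_Y)=0$ and that there is a fully faithful Fourier--Mukai functor $\Perf(Y)\to\Perf(X)$. If $X$ lifts to $A$, or if merely $\Perf(X)$ lifts to a smooth and proper category over $A$, then $Y$ lifts to $A$.
\item Assume that $X$ and $Y$ are projective and that $\omega_X$ or $\omega_X^{-1}$ is big. Then every derived equivalence between $X$ and $Y$ induces a bijection, functorial in $A$, between the isomorphism classes of lifts of $X$ to $A$ and those of $Y$. Corresponding lifts are derived equivalent over $A$.
\end{enumerate}
\end{theorem}

The ring $A$ may be artinian, or $W(k)$, or a ramified extension of $W(k)$, and $p=2$ is allowed. Thus Question \ref{question-lieblich} has a positive answer for all projective varieties of general type. For these the whole deformation functor in mixed characteristic is a derived invariant. Theorem \ref{theorem-lifting} also covers functors which are linear over the base of a fibration with suitable general fibers.

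\begin{remark}
For artinian $A$ and an equivalence, part (1) is due to Kurama \cite[Theorems 1.2 and 1.16]{Kurama}. A bijection as in part (2) was obtained in \cite[Corollary 1.4]{Moore} when $\rH^1(\cO)$, $\rH^2(\cO)$ and $\rH^0(\biv)$ all vanish; as explained there, Kurama and Perry found this independently. See also \cite{Morimura} for Calabi--Yau varieties and \cite{HLT} for Enriques and bielliptic surfaces.

We do not settle Question \ref{question-lieblich} in full. For a general equivalence, for instance one along a fibration by abelian varieties, we only give the criterion of Theorem \ref{theorem-intro-test} below. We also do not claim that the lift of $Y$ is a scheme.
\end{remark}

\subsection{Highlights of other key results}
Let $S$ be a noetherian affine scheme and let $\cC$ be a smooth and proper category over $S$.

\subsubsection{The space of twisted varieties in a category}
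For an affine $S$-scheme $T$, let $\Emb_{\cC/S}(T)$ be the set of isomorphism classes of triples $(Y,\beta,\Phi)$. Here $Y\to T$ is a smooth proper algebraic space with geometrically connected fibers, $\beta$ is a $\bG_m$-gerbe on $Y$, and $\Phi:\Perf(Y,\beta)\to\cC_T$ is a fully faithful $T$-linear functor. Let $\Geo_{\cC/S}$ be the subfunctor where $\Phi$ is an equivalence. One can think of $\Geo_{\cC/S}\to S$ as a global form of the twisted-to-noncommutative map of \cite{Kurama}, pulled back along $\cC$.

\begin{theorem}[Theorem \ref{theorem-representability}]\label{theorem-intro-representability}
The functor $\Emb_{\cC/S}$ is an algebraic space, locally of finite type and unramified over $S$, and $\Geo_{\cC/S}$ is an open subspace. Each point $(Y,\beta,\Phi)$ has an \'etale neighborhood which is the zero scheme of $h^0(Y,\biv_Y)$ functions on an \'etale $S$-scheme.
\end{theorem}

The number of equations cannot be lowered (Example \ref{example-planes}). If it is zero, we obtain the following.

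\begin{corollary}[Corollary \ref{corollary-openness}]\label{corollary-intro-openness}
Suppose that a geometric fiber $\cC_{\bar s}$ is equivalent to $\Perf(Y,\beta)$, where $\rH^0(Y,\biv_Y)=0$. Then over an \'etale neighborhood of $\bar s$, the category $\cC$ is the twisted derived category of a smooth proper algebraic space.
\end{corollary}

\begin{remark}
For K3 surfaces there is one equation. So in any family of K3 categories, over any base, a twisted K3 surface persists along a locus of codimension at most one; compare \cite{AddingtonThomas} for complex cubic fourfolds. Unramifiedness extends the uniqueness statement \cite[Theorem 1.15]{Kurama} from square-zero thickenings of a field to all local rings. It also gives a countability statement in the style of \cite{AnelToen} (Corollary \ref{corollary-countable}). Theorem \ref{theorem-intro-representability} is parallel in form to the theorem of Belmans, Okawa and Ricolfi \cite{BOR} that semiorthogonal decompositions form an \'etale algebraic space.
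\end{remark}

\subsubsection{A test by finitely many objects}
The equations come from the deformation theory of a few skyscraper sheaves. For $Y$ smooth and proper over a separably closed field $k$, call a finite subset $\Sigma\subset Y(k)$ a \textbf{test set} if no nonzero bivector field vanishes at all points of $\Sigma$. Every Zariski dense subset of $Y(k)$ contains a test set with at most $h^0(Y,\biv_Y)$ elements.

\begin{theorem}[Theorem \ref{theorem-local}]\label{theorem-intro-test}
Let $S=\Spec A$, with $A$ strictly henselian with residue field $k$. Let $(Y,\beta,\Phi)\in\Emb_{\cC/S}(k)$, and let $\Sigma$ be a test set. Then $(Y,\beta,\Phi)$ extends over $A$ if and only if $\Phi(\cO_y)$ lifts to $\cC$ for every $y\in\Sigma$.
\end{theorem}

\subsubsection{Proper neighborhoods in non-separated spaces}
We view $Y$ as an open subspace of the moduli space $M$ of simple objects of $\cC$. This idea is due to To\"en and Vaqui\'e \cite{TV-algebraization}, who used it to algebraize compact complex manifolds (see \cite{Montagnani} for a rigid analytic version), and to Lieblich and Olsson \cite{LieblichOlsson}, who used it to deform equivalences of K3 surfaces.

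The difficulty in families is that $M$ is not separated, and we have no stability condition with which to select a separated part. We overcome it by the following non-separated version of \cite[Proposition 5.5.1]{EGA3}.

\begin{theorem}[Theorem \ref{theorem-proper-neighborhood}]
Let $U$ be an algebraic space of finite type over a henselian noetherian local ring $A$. Assume that the closed fiber is proper, that the diagonal is an immersion, and that the boundary of the diagonal has no point over the closed point of $\Spec A$. Then the closed fiber has an open neighborhood which is proper over $A$.
\end{theorem}

\subsection{Conventions}
\begin{enumerate}
\item A category over a ring is a small idempotent complete stable $\infty$-category linear over that ring, and functors are linear. It is smooth and proper if it is the category of perfect modules over a smooth and proper dg algebra. Subscripts denote base change, and all operations on complexes are derived.
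\item Varieties are geometrically connected, and connected spaces are nonempty.
\item A \textbf{twisted variety} over an affine scheme $T$ is a pair $(Y,\beta)$, where $Y\to T$ is a smooth proper algebraic space with geometrically connected fibers and $\beta\to Y$ is a gerbe banded by $\bG_m$. We write $\Perf(Y,\beta)$ for the perfect complexes of weight $-1$ on $\beta$, and $\Perf(Y,\beta^{-1})$ for those of weight $1$.
\item For a local ring $A$, the maximal ideal is $\fm$ and the residue field is $k$.
\end{enumerate}

\part{Twisted varieties inside moduli of objects}

\section{Moduli of simple objects}\label{section-moduli}
Throughout this section, $\cC$ is a smooth and proper category over a noetherian affine scheme $S$, and $T$ is an affine $S$-scheme.

\subsection{Kernels}
Let $(Y,\beta)$ be a twisted variety over $T$. We use the following facts from \cite[\S5.2 and Appendix A]{Kurama}. The twisted derived category is compactly generated by $\Perf(Y,\beta)$, and its formation commutes with base change. It is dual to the derived category twisted by $\beta^{-1}$. The evaluation is the pushforward of the tensor product, and the coevaluation is a twisted line bundle on the diagonal. Both preserve perfect complexes because $Y\to T$ is smooth and proper. Hence $\Perf(Y,\beta)$ is smooth and proper over $T$.

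It follows that functors $\Phi:\Perf(Y,\beta)\to\cC_T$ correspond to \emph{kernels}, that is, to objects of $\Perf(Y,\beta^{-1})\otimes_T\cC_T$. As $\cC_T$ is dualizable, tensoring with it preserves limits. So a kernel is a compatible family of objects $E_v\in\cC_V$, indexed by the morphisms $v:V\to\beta$ from affine schemes, on which the band $\bG_m$ acts by scalar multiplication. Explicitly,
\[
E_v=\Phi_V(\cO_v),
\]
where $\cO_v$ is the structure sheaf of the graph of $V\to Y$ in $Y_V$, regarded as a twisted sheaf by means of $v$.

\begin{lemma}\label{lemma-open-condition}
Let $\Phi:\cD\to\cC_T$ be a functor between smooth and proper categories over $T$. The set of points $t\in T$ for which $\Phi_t$ is fully faithful (resp.\ an equivalence) is open, and its formation commutes with base change. If it is all of $T$, then $\Phi$ is fully faithful (resp.\ an equivalence).
\end{lemma}
\begin{proof}
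Let $G$ be a generator of $\cD$. Then $\Phi$ is fully faithful if and only if the cone of $\REnd(G)\to\REnd(\Phi G)$ vanishes. This cone is a perfect complex on $T$ whose formation commutes with base change, which gives the first case.

The functor $\Phi$ has a linear right adjoint $\Phi^!$, since both categories are smooth and proper. Let $H$ be a generator of $\cC_T$ and let $N$ be the cone of $\Phi\Phi^!H\to H$. A fully faithful $\Phi$ is an equivalence if and only if the perfect complex $\REnd(N)$ vanishes. This gives the second case.
\end{proof}

\begin{lemma}\label{lemma-ext}
Let $\Phi:\Perf(Y,\beta)\to\cC_T$ be fully faithful. For $v:V\to\beta$ with $V$ affine, there are isomorphisms
\[
\Ext^i_{\cC_V}(E_v,E_v)\simeq\Gamma\bigl(V,{\textstyle\bigwedge^i}\,\rT_{Y/T}|_V\bigr),
\]
compatible with pullback in $V$ and with isomorphisms between choices of $v$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma-open-condition}, $\Phi_V$ is fully faithful, so we may replace $E_v$ by $\cO_v$. The graph is a section of the smooth separated morphism $Y_V\to V$. It is therefore a regular closed immersion with normal bundle $\rT_{Y/T}|_V$. By the Koszul resolution, the sheaves $\mathcal{E}xt^i(\cO_v,\cO_v)$ are canonically the exterior powers of the normal bundle, in any characteristic. The gerbe plays no role here, because two local trivializations differ by a line bundle. Since $V$ is affine, the lemma follows.
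\end{proof}

\subsection{The moduli space}
An object $E\in\cC_T$ is \textbf{simple} if for all $t\in T$ we have $\Ext^{<0}(E_t,E_t)=0$ and $\Hom(E_t,E_t)=\kappa(t)$. By semicontinuity this is an open condition on $T$.

\begin{theorem}[To\"en--Vaqui\'e {\cite[Theorem 3.6, Corollaries 3.17 and 3.22]{TV-moduli}}]\label{theorem-TV}
\leavevmode
\begin{enumerate}
\item The stack $\cM$ of simple objects of $\cC$ is a $\bG_m$-gerbe over an algebraic space $M$, locally of finite type over $S$. The tangent space of a geometric fiber of $M$ at $E$ is $\Ext^1(E,E)$.
\item Let $B'\to B$ be a surjection of rings over $S$ with square-zero kernel $N$, and let $E\in\cC_B$. There is a class $\ob(E)\in\Ext^2_{\cC_B}(E,E\otimes_BN)$ which vanishes if and only if $E$ lifts to $\cC_{B'}$. It is functorial for morphisms of square-zero extensions.
\end{enumerate}
\end{theorem}

Part (2) is the obstruction theory of the derived moduli stack of objects, whose tangent complex at $E$ is $\REnd(E)[1]$. The formation of $\cM$ and $M$ commutes with base change.

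\begin{lemma}\label{lemma-diagonal}
The diagonal $M\to M\times_SM$ is an immersion. Its closure is contained in the set of pairs $(E,F)$ with $\RHom(E,F)\neq0$.
\end{lemma}
\begin{proof}
Both statements are \'etale local on $M\times_SM$. So let $T$ be noetherian, let $E,F\in\cC_T$ be simple, and let $Q\to T$ be the equalizer of the two maps $T\to M$. The complex $K=\RHom(E,F)$ is perfect, so its support is closed, and the support contains the image of $Q$. This proves the second statement.

Let $t$ be a point in the image of $Q$. Then $K\otimes\kappa(t)$ has no negative cohomology and its $\rH^0$ has dimension one. After shrinking $T$ around $t$, we can represent $K$ by a complex of finite free modules
\[
\cO_T\xrightarrow{\,d\,}K^1\to K^2\to\cdots
\]
starting in degree $0$. On the closed subscheme $D=\{d=0\}$, the element $1$ defines a morphism $u:E_D\to F_D$. Let $D'\subset D$ be the open subscheme where $u$ is an isomorphism. Clearly $D'\to T$ factors through $Q$.

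Conversely, suppose that $E$ and $F$ become isomorphic over an affine $T$-scheme $T_1$. An isomorphism is given by a function $g$ on $T_1$ with $gd=0$. It is nonzero at every point, so it is a unit. Hence $d$ vanishes on $T_1$ and $u$ is an isomorphism there. Thus $Q=D'$.
\end{proof}

\subsection{Embeddings as open subspaces}
Let $U\subset M_T$ be an open subspace which is smooth and proper over $T$, with geometrically connected fibers. The restriction of $\cM$ is a gerbe $\beta_U$ on $U$. The universal object is the kernel of a functor
\[
\Phi_U:\Perf(U,\beta_U)\to\cC_T.
\]

\begin{proposition}\label{proposition-dictionary}
The rule $U\mapsto(U,\beta_U,\Phi_U)$ is a bijection from the set of such $U$ with $\Phi_U$ fully faithful onto $\Emb_{\cC/S}(T)$.
\end{proposition}
\begin{proof}
Let $(Y,\beta,\Phi)$ be a triple with $\Phi$ fully faithful. By Lemma \ref{lemma-ext} the objects $E_v$ are simple. So the kernel defines a morphism $\beta\to\cM_T$ which is the identity on bands. It induces a morphism $j:Y\to M_T$ and identifies $\beta$ with the pullback of $\cM_T$. It remains to show that $j$ is an open immersion.

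As $Y$ is flat and of finite presentation over $T$, we may check this on geometric fibers. There $j$ is injective on closed points, because $\Phi$ is fully faithful. At a closed point $y$, its differential is the bijection
\[
\rT_yY=\Ext^1(\cO_y,\cO_y)\to\Ext^1(\Phi\cO_y,\Phi\cO_y).
\]
So the map $\widehat{\cO}_{M,j(y)}\to\widehat{\cO}_{Y,y}$ is bijective on cotangent spaces. Its target is a power series ring, so it is an isomorphism. Thus $j$ is \'etale and injective on closed points, hence an open immersion.
\end{proof}

From now on we write $\Emb=\Emb_{\cC/S}$ and regard its elements as open subspaces of $M$.

\begin{lemma}\label{lemma-proper-opens}
Let $U,U'\subset M_T$ be open subspaces which are proper over $T$.
\begin{enumerate}
\item There is an open subscheme $W\subset T$ such that a morphism $T_1\to T$ factors through $W$ if and only if $U_{T_1}=U'_{T_1}$.
\item Suppose that $T$ is local and that the closed fiber of $U$ is a point of $\Emb$. Then $U\in\Emb(T)$ if and only if $U$ is smooth over $T$.
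\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the complement of the images of $U\setminus U'$ and $U'\setminus U$. These images are closed by properness. For (2), the number of geometric connected components of the fibers of a smooth proper morphism is locally constant, and full faithfulness follows from Lemma \ref{lemma-open-condition}.
\end{proof}

\section{Proper neighborhoods}\label{section-proper}
In this section $A$ is a henselian noetherian local ring. We use proper base change for sheaves of sets \cite[Expos\'e XII, Corollaire 5.5]{SGA4}: if $P$ is a proper $A$-scheme and $\cF$ is an \'etale sheaf of sets on $P$, then
\begin{equation}\label{equation-base-change}
\Gamma(P,\cF)\to\Gamma(P_k,\cF|_{P_k})\quad\text{is bijective.}
\end{equation}
In particular, $P_k$ is connected if $P$ is.

\begin{lemma}\label{lemma-domination}
Let $T$ be an integral scheme of finite type over $A$, not necessarily affine or separated, such that $T_k$ is nonempty and proper. Assume the following.
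\begin{itemize}
\item[$(*)$] If $A\to R$ is a local homomorphism to a valuation ring, then two $A$-morphisms $\Spec R\to T$ which agree at the generic point are equal.
\end{itemize}
Then there is a dominant morphism $P\to T$ from an integral proper $A$-scheme.
\end{lemma}
\begin{proof}
We begin as in the proof of Chow's lemma. Cover $T$ by finitely many nonempty affine opens $T_i$, and embed each as a dense open in an integral projective $A$-scheme $\overline T_i$. Let $P\subset\prod_i\overline T_i$ be the reduced closure of the diagonal image of $\bigcap_iT_i$. It is integral and proper over $A$, and it has the same function field as $T$. Put $P_i=\pr_i^{-1}(T_i)\subset P$. The projection $f_i:P_i\to T_i$ is proper and dominant, hence surjective.

Let $P_{ij}=f_i^{-1}(T_i\cap T_j)$. On $P_{ij}$, the two morphisms $f_i$ and $\pr_j$ to the separated scheme $\overline T_j$ agree generically, so they agree. Therefore $P_{ij}=P_{ji}$, and $f_i=f_j$ on this open set. We can thus glue the $P_i$ along the $P_{ij}$. This gives an integral scheme $P'$ with two birational morphisms
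\[
T\xleftarrow{\ f\ }P'\xrightarrow{\ q\ }P.
\]
The morphism $f$ is proper and surjective, because $f^{-1}(T_i)=P_i$. The morphism $q$ is a local isomorphism.

We claim that $q_k:P'_k\to P_k$ is an isomorphism. Let $z\in P_i\cap P_j$ be a point of the closed fiber, and let $R$ be a valuation ring of the function field which dominates $\cO_{P,z}$. By $(*)$, the maps $f_i$ and $f_j$ agree on $\Spec R$. So $f_i(z)=f_j(z)\in T_j$, that is, $z\in P_{ij}$. Hence $q_k$ is injective, so it is an open immersion. Its source is proper and surjective over $T_k$, so it is nonempty and proper over $k$. Its target is connected. This proves the claim.

The \'etale morphism $q$ therefore has a section over $P_k$. By \eqref{equation-base-change}, applied to the sheaf represented by $P'$, it has a section $P\to P'$. This section is an open immersion, so its composition with $f$ is dominant.
\end{proof}

\begin{theorem}\label{theorem-proper-neighborhood}
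Let $U$ be an algebraic space of finite type over $A$. Assume that
\begin{enumerate}
\item $U_k$ is proper over $k$,
\item the diagonal is an immersion, with image $\Delta\subset|U\times_AU|$, and
\item $\overline\Delta\setminus\Delta$ does not meet the closed fiber.
\end{enumerate}
Then the set $U^\circ$ of points whose closure meets $U_k$ is open, and it is proper over $A$.
\end{theorem}
\begin{proof}
The diagonal is an immersion into a locally noetherian space, so it is quasi-compact. Hence $U$ is a noetherian algebraic space, and there is a finite surjection $\widetilde U\to U$ from a scheme \cite[Th\'eor\`eme 16.6]{LMB}.

Let $u\in U^\circ$. Choose a point of $\widetilde U$ above $u$ and let $T$ be its reduced closure. Then $T$ surjects onto $\overline{\{u\}}$, so $T_k$ is nonempty. It is proper, being finite over $U_k$.

We check $(*)$ for $T$. Two morphisms as in $(*)$ give a map $\Spec R\to U\times_AU$ whose generic point lands in $\Delta$. Its image lies in $\overline\Delta$, so its closed point lands in $\Delta$ by (3). The equalizer of the two maps to $U$ is thus a locally closed subscheme of $\Spec R$ containing both the generic and the closed point. It is therefore all of $\Spec R$. Since $T\to U$ is separated, the two maps to $T$ are equal as well.

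By Lemma \ref{lemma-domination}, there are an integral proper $A$-scheme $P_u$ and a morphism $P_u\to U$ taking the generic point to $u$. Every point of $P_u$ specializes to the closed fiber, so the image is contained in $U^\circ$. By Chevalley's theorem, the image contains a dense open subset of $\overline{\{u\}}$.

If an irreducible closed subset of $U$ meets $U^\circ$, then its generic point lies in $U^\circ$. By the last paragraph, $U^\circ$ then contains a dense open part of that subset. In a noetherian space this implies that $U^\circ$ is open. By noetherian induction, finitely many of the $P_u$ cover $U^\circ$. Hence $U^\circ$ is universally closed over $A$, and so is $U^\circ\times_AU^\circ$. The intersection of the latter with $\overline\Delta\setminus\Delta$ is a closed subset with empty closed fiber, so it is empty. Thus $U^\circ$ is separated, and therefore proper.
\end{proof}

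\begin{remark}
Hypothesis (3) is needed. The spectrum of a discrete valuation ring with its closed point doubled satisfies (1) and (2).
\end{remark}

\begin{corollary}\label{corollary-proper-neighborhood}
Let $\cC$ be a smooth and proper category over $A$, and let $Y\in\Emb(k)$. There is a unique open subspace $U\subset M$ which is proper over $A$ and has closed fiber $Y$.
\end{corollary}
\begin{proof}
Choose a quasi-compact open neighborhood $U$ of $Y$ in the complement of the closed subset $M_k\setminus Y$ of $M$. Then $U_k=Y$ is proper, and the diagonal of $U$ is an immersion by Lemma \ref{lemma-diagonal}. For distinct geometric points $y,y'$ of $Y$ we have
\[
\RHom(\Phi\cO_y,\Phi\cO_{y'})=\RHom(\cO_y,\cO_{y'})=0.
\]
By Lemma \ref{lemma-diagonal} again, $(y,y')$ is not in the closure of the diagonal. So Theorem \ref{theorem-proper-neighborhood} applies. Uniqueness follows from Lemma \ref{lemma-proper-opens}(1).
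\end{proof}

\part{Deformation theory and applications}

\section{The obstruction bivector}\label{section-obstruction}
In this section $A$ is a strictly henselian noetherian local ring, $\cC$ is a smooth and proper category over $A$, and $(Y,\beta,\Phi)\in\Emb(k)$. Let $U\subset M$ be the proper open subspace of Corollary \ref{corollary-proper-neighborhood}. It need not be flat over $A$. We show that the failure of flatness is measured by bivector fields on $Y$.

\begin{proposition}\label{proposition-obstruction}
Let $A'\to\bar A$ be a surjection between artinian local quotients of $A$, with kernel $I$ satisfying $\fm I=0$. Assume that $U_{\bar A}$ is flat over $\bar A$. Then there is an element
\[
\pi\in\rH^0(Y,\biv_Y)\otimes_kI
\]
with the following properties.
\begin{enumerate}
\item If $\pi\in\rH^0(Y,\biv_Y)\otimes_kI_1$ for a subspace $I_1\subset I$, then $U_{A'/I_1}$ is flat over $A'/I_1$.
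\item If $y\in Y(k)$ and $\Phi(\cO_y)$ lifts to $\cC_{A'}$, then $\pi(y)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The space $U_{\bar A}$ is smooth over $\bar A$. Let $\bar V\to U_{\bar A}$ be an \'etale morphism from an affine scheme which is induced by an object $\bar E\in\cC_{\bar V}$. Such charts cover $U_{\bar A}$. Write $V$ and $E$ for the restrictions to the closed fiber. Since $\bar V$ is smooth and affine, it has a smooth lift $V'$ over $A'$. The ideal of $\bar V$ in $V'$ is $\cO_V\otimes_kI$. By Theorem \ref{theorem-TV}(2) and Lemma \ref{lemma-ext}, the obstruction to lifting $\bar E$ to $V'$ is a class
\[
\pi_V\in\Ext^2_{\cC_V}(E,E)\otimes_kI=\Gamma(V,\biv_Y)\otimes_kI.
\]

Any two choices of $V'$ are related by an $A'$-isomorphism which is the identity on $\bar V$. Such an isomorphism is the identity on $\cO_V\otimes_kI$. So $\pi_V$ does not depend on $V'$, by functoriality of the obstruction. An \'etale morphism between charts extends to suitable lifts, so the $\pi_V$ are compatible with restriction. Two choices of $\bar E$ differ by a line bundle and are locally isomorphic, so $\pi_V$ does not depend on $\bar E$ either. Hence the $\pi_V$ glue to a global section $\pi$.

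For (1), functoriality lets us replace $A'$ by $A'/I_1$, so we assume $\pi=0$. Then each $\bar E$ lifts to $V'$. The lift is simple and defines a morphism $V'\to U_{A'}$. The source is flat over $A'$, and the morphism is \'etale on closed fibers. By the fiberwise criterion of flatness \cite[Th\'eor\`eme 11.3.10]{EGA4}, $U_{A'}$ is flat over $A'$ at all points in the image. These images cover $U_{A'}$.

For (2), let $F'\in\cC_{A'}$ lift $\Phi(\cO_y)$, and let $\bar F$ be its restriction to $\bar A$. Then $\bar F$ defines an $\bar A$-point of $U_{\bar A}$. As $k$ is separably closed, this point lifts to a chart $\bar V$, and the pullback of $\bar E$ along it is isomorphic to $\bar F$. By smoothness the point extends to an $A'$-point of $V'$. Functoriality now gives $\pi(y)=\ob(\bar F)$. This class vanishes because $F'$ exists.
\end{proof}

\begin{corollary}\label{corollary-test}
Let $\Sigma\subset Y(k)$ be a test set. Suppose that $\Phi(\cO_y)$ lifts to $\cC_{A/\fm^N}$ for all $y\in\Sigma$ and all $N\geq1$. Then $U$ is smooth over $A$.
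\end{corollary}
\begin{proof}
We show by induction that $U$ is flat over each $A/\fm^N$ after base change. This is clear for $N=1$. If it holds for $N$, the element $\pi$ attached to $A/\fm^{N+1}\to A/\fm^N$ vanishes on $\Sigma$ by Proposition \ref{proposition-obstruction}(2). So $\pi=0$, and Proposition \ref{proposition-obstruction}(1) gives the case $N+1$.

By the local criterion of flatness, $U$ is flat over $A$ at the points of $Y$, and hence smooth there. The non-smooth locus is closed, and $U$ is proper over $A$. So this locus is empty.
\end{proof}

We can now write down the locus over which $U$ is smooth.

\begin{construction}\label{construction-ideal}
Let $n=\dim Y$, and fix a test set $\Sigma$. For $y\in\Sigma$, choose an \'etale morphism $V_y\to U$ from an affine scheme, induced by an object of $\cC_{V_y}$, and a $k$-point $v$ of $V_y$ above $y$. Lift a system of parameters of the closed fiber at $v$ to a morphism
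\[
g_y:V_y\to\bA^n_A.
\]
It is unramified at $v$, and we shrink $V_y$ so that it is unramified everywhere. Then $Z_y=g_y^{-1}(0)$ is unramified over $A$. Since $A$ is henselian, after shrinking $V_y$ further $Z_y\to\Spec A$ is a closed immersion. Let $J_y\subset\fm$ be its ideal, and put
\[
J=\sum_{y\in\Sigma}J_y.
\]
\end{construction}

\begin{proposition}\label{proposition-ideal}
\leavevmode
\begin{enumerate}
\item For a local homomorphism of local rings $A\to B$, the space $U_B$ is smooth over $B$ if and only if $JB=0$.
\item The ideal $J$ is generated by $h^0(Y,\biv_Y)$ elements.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $y\in\Sigma$, the morphism $\Spec A/J\to Z_y\subset V_y$ provides a lift of $\Phi(\cO_y)$ to $A/J$. By Corollary \ref{corollary-test}, applied over $A/J$, the space $U_{A/J}$ is smooth over $A/J$. This proves one implication.

Conversely, suppose that $U_B$ is smooth. As it is proper and $B$ is local, it has relative dimension $n$ everywhere. The base change of $g_y$ to $B$ is then an unramified morphism between smooth $B$-schemes of the same relative dimension, so it is \'etale. Hence $(Z_y)_B\to\Spec B$ is an \'etale closed immersion whose image contains the closed point. It is an isomorphism, so $J_yB=0$.

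(2) By the Artin--Rees lemma, choose $N\geq1$ with $J\cap\fm^N\subset\fm J$. Put
\[
A'=A/(\fm J+\fm^N),\qquad\bar A=A/(J+\fm^N).
\]
The kernel of $A'\to\bar A$ is $I=J/\fm J$, and $U_{\bar A}$ is flat by (1). View the element $\pi$ of Proposition \ref{proposition-obstruction} as a linear map $\rH^0(Y,\biv_Y)^\vee\to I$, and let $I_1$ be its image. Then $U_{A'/I_1}$ is flat, hence smooth. By (1), $J$ maps to zero in $A'/I_1$, which means that $I_1=I$. So $\dim_kJ/\fm J\leq h^0(Y,\biv_Y)$, and we conclude by Nakayama's lemma.
\end{proof}

\section{The space of twisted varieties in a category}\label{section-representability}

\subsection{Local structure}
\begin{theorem}\label{theorem-local}
Let $\cC$ be a smooth and proper category over a henselian noetherian local ring $A$, and let $(Y,\beta,\Phi)\in\Emb(k)$. There is an ideal $J\subset\fm$, generated by $h^0(Y,\biv_Y)$ elements, with the following properties.
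\begin{enumerate}
\item Let $A\to B$ be a local homomorphism of local rings, and let $k_B$ be the residue field of $B$. The triple $(Y,\beta,\Phi)_{k_B}$ extends to an element of $\Emb(B)$ if and only if $JB=0$. The extension is unique, and its functor is an equivalence if $\Phi$ is.
\item Assume that $k$ is separably closed, and let $\Sigma$ be a test set. The following are equivalent:
\begin{enumerate}
\item $J=0$;
\item $\Phi(\cO_y)$ lifts to $\cC$ for every $y\in Y(k)$;
\item $\Phi(\cO_y)$ lifts to $\cC_{A/\fm^N}$ for every $y\in\Sigma$ and every $N$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Let $U$ be as in Corollary \ref{corollary-proper-neighborhood}. By Lemma \ref{lemma-proper-opens}, the only possible extension over $B$ is $U_B$, and it is an extension exactly when it is smooth. The statement about equivalences follows from Lemma \ref{lemma-open-condition}.

Suppose that $k$ is separably closed, and take $J$ from Construction \ref{construction-ideal}. Then (1) and the bound on the number of generators are Proposition \ref{proposition-ideal}. In (2), if $J=0$ then $U$ is smooth. So every $y\in Y(k)$ extends to a section of $U$, and this section lifts to $\cM$ because $A$ is strictly henselian. Thus (a) implies (b). Clearly (b) implies (c), and (c) implies (a) by Corollary \ref{corollary-test}.

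In general, let $J^{\sh}\subset A^{\sh}$ be the ideal obtained over the strict henselization. It is the smallest ideal modulo which $U_{A^{\sh}}$ is smooth. So it is stable under the Galois group of $A^{\sh}$ over $A$, and it descends to an ideal $J\subset A$. We have $J/\fm J\otimes_kk^{\sep}=J^{\sh}/\fm J^{\sh}$, so $J$ has the same minimal number of generators. Both the smoothness of $U_B$ and the condition $JB=0$ can be checked over $B^{\sh}$, which receives a local homomorphism from $A^{\sh}$. This proves (1).
\end{proof}

\subsection{Representability}
We return to a smooth and proper category $\cC$ over a noetherian affine scheme $S$.

\begin{lemma}\label{lemma-points}
Let $L$ be an algebraically closed field over a point $s\in S$, and let $k\subset L$ be the separable closure of $\kappa(s)$. Then $\Emb(k)\to\Emb(L)$ is bijective.
\end{lemma}
\begin{proof}
Injectivity is clear. Let $\bar k\subset L$ be the algebraic closure of $k$, and let $Y\in\Emb(L)$. This is a quasi-compact open subspace of $M_L$. By a limit argument and Lemma \ref{lemma-open-condition}, it comes from an element $U\in\Emb(B)$ for some finitely generated $\bar k$-subalgebra $B\subset L$. Choose a $\bar k$-point $b$ of $\Spec B$. By Lemma \ref{lemma-proper-opens}(1), $U$ agrees with the constant family $(U_b)_B$ over a nonempty open subset of $\Spec B$. That subset contains the generic point, so $Y=(U_b)_L$.

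Finally, $M_{\bar k}\to M_k$ is a homeomorphism. So $U_b$ comes from an open subspace of $M_k$, and the conditions defining $\Emb$ descend along field extensions.
\end{proof}

\begin{theorem}\label{theorem-representability}
The functor $\Emb$ is an algebraic space, locally of finite type and unramified over $S$, and $\Geo_{\cC/S}$ is an open subspace. Each point $(Y,\beta,\Phi)$ of $\Emb$ has an \'etale neighborhood which is the zero scheme of $h^0(Y,\biv_Y)$ functions on an \'etale $S$-scheme.
\end{theorem}
\begin{proof}
Open subspaces of $M$ satisfy fppf descent, and the conditions defining $\Emb$ are fppf local. So $\Emb$ is an fppf sheaf. Its diagonal over $S$ is an open immersion by Lemma \ref{lemma-proper-opens}(1), and $\Geo_{\cC/S}$ is an open subfunctor by Lemma \ref{lemma-open-condition}. It remains to construct \'etale charts of the required form. By Lemma \ref{lemma-points}, it suffices to do so at each $Y\in\Emb(k)$, where $k$ is a separable closure of the residue field of a point of $S$.

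Let $A$ be the corresponding strict henselization of $S$, and let $n=\dim Y$. We spread out the data of Corollary \ref{corollary-proper-neighborhood} and Construction \ref{construction-ideal}. Using Proposition \ref{proposition-ideal} and Lemma \ref{lemma-open-condition}, we obtain an affine \'etale neighborhood $S'\to S$ and the following data.
\begin{itemize}
\item An open subspace $U\subset M_{S'}$ which is proper over $S'$.
\item For each $y\in\Sigma$, an \'etale morphism $V_y\to U$ and an unramified morphism $g_y:V_y\to\bA^n_{S'}$, such that $Z_y=g_y^{-1}(0)$ is a closed subscheme of $S'$.
\item The intersection $Z=\bigcap_{y\in\Sigma}Z_y\subset S'$. It is cut out by $h^0(Y,\biv_Y)$ functions, and $U_Z$ is an element of $\Emb(Z)$ of relative dimension $n$ which specializes to $Y$.
\end{itemize}
We claim that the resulting morphism $Z\to\Emb$ is representable and \'etale.

Let $U'\in\Emb(T)$. Let $W\subset S'\times_ST$ be the open subscheme over which $U$ and $U'$ coincide and have relative dimension $n$. Then
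\[
Z\times_{\Emb}T=Z\times_{S'}W.
\]
Over $W$ the space $U$ is smooth of relative dimension $n$, so each $g_y$ becomes \'etale. Hence $Z_y\times_{S'}W\to W$ is an \'etale closed immersion, and in particular an open immersion. It follows that $Z\times_{\Emb}T$ is an open subscheme of $S'\times_ST$. It is thus \'etale over $T$.
\end{proof}

\begin{corollary}\label{corollary-openness}
The points $(Y,\beta,\Phi)$ with $\rH^0(Y,\biv_Y)=0$ form an open subspace of $\Emb$ which is \'etale over $S$. In particular, if $\bar s$ is a geometric point of $S$ and $\cC_{\bar s}\simeq\Perf(Y,\beta)$ for such a $Y$, then $\cC_{S'}\simeq\Perf(\cY,\widetilde\beta)$ for a twisted variety $(\cY,\widetilde\beta)$ over an \'etale neighborhood $S'$ of $\bar s$.
\end{corollary}
\begin{proof}
The locus is open by semicontinuity, and its charts in Theorem \ref{theorem-representability} are \'etale over $S$. For the last statement, take a chart of $\Geo_{\cC/S}$.
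\end{proof}

\begin{corollary}\label{corollary-countable}
Let $\cC$ be a smooth and proper category over an algebraically closed field $L$. Then $\Emb(L)$ is countable.
\end{corollary}
\begin{proof}
By \cite{Toen-definition} and Lemma \ref{lemma-points}, we may assume that $L$ is countable. Then $\cC$ has countably many objects up to isomorphism. So $M$ is a countable union of open subspaces of finite type over $L$, and it has only countably many quasi-compact open subspaces.
\end{proof}

\begin{example}\label{example-planes}
The bound on the number of equations is attained by noncommutative planes. Let $V$ be a three-dimensional vector space over an algebraically closed field. A point $R$ of the $18$-dimensional Grassmannian $\Gr(3,V\otimes V)$ defines a directed algebra with three vertices, two spaces of arrows equal to $V$, and relations $R$. These algebras form a smooth and proper family. Let $R_0$ be the kernel of $V\otimes V\to\Sym^2V$. Its algebra has derived category $\Perf(\bP^2)$, and $h^0(\bP^2,\biv)=10$.

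Let $A$ be the henselization of the Grassmannian at $R_0$, and let $J$ be as in Theorem \ref{theorem-local}. Over any artinian quotient of $A/J$, the twisted variety is the constant $\bP^2$ with the trivial gerbe, since $\rH^1(\bP^2,\rT)=\rH^2(\bP^2,\cO)=0$. The three indecomposable projective modules correspond to $\cO,\cO(1),\cO(2)$, because these objects are rigid. So $\Spec A/J$ maps into the closure of the $\GL(V)\times\GL(V)$-orbit of $R_0$. The stabilizer of $R_0$ contains all pairs $(g,\lambda g)$ with $\lambda$ a scalar, so this orbit has dimension at most $8$. Therefore $J$ has height at least $10$, and it needs $10$ generators.
\end{example}

\section{Applications to liftability}\label{section-lifting}
In this section $A$ is a henselian noetherian local ring, and $X,Y$ are smooth proper varieties over $k$.

\subsection{Birational functors}
\begin{definition}
A fully faithful functor $\Phi:\Perf(Y)\to\Perf(X)$ is \textbf{birational} if over $k^{\sep}$ there are rational points $y,x$ and an integer $i$ with $\Phi(\cO_y)\simeq\cO_x[i]$.
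\end{definition}

The usual functors attached to blowups, flips and flops are birational. The next lemma is a standard argument, going back to Bondal--Orlov and Kawamata \cite{Kawamata}. We include it to make clear that the characteristic plays no role.

\begin{lemma}\label{lemma-big}
If $X$ and $Y$ are projective and $\omega_X$ or $\omega_X^{-1}$ is big, then every equivalence $\Phi:\Perf(Y)\to\Perf(X)$ is birational.
\end{lemma}
\begin{proof}
We may assume that $k$ is separably closed. By Kodaira's lemma, some power $\omega_X^m$ with $m\neq0$ is the product of a very ample and an effective line bundle. So it has a nonzero section $s$ whose nonvanishing locus $X_s$ is contained in an affine open subset.

The varieties have the same dimension $n$, and $\Phi$ commutes with the Serre functors $\mathsf S$. Sections of $\omega^m$ are natural transformations $\id\to\mathsf S^m[-mn]$; see \cite[Propositions 4.1 and 6.1]{Huybrechts}. Hence $s$ corresponds to a nonzero section $s'$ of $\omega_Y^m$.

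Let $y\in Y(k)$ satisfy $s'(y)\neq0$, and put $E=\Phi(\cO_y)$. Then $s:E\to E\otimes\omega_X^m$ is an isomorphism. So the support of $E$ is proper and contained in $X_s$, hence finite. As $\Hom(E,E)=k$, the support is a single point $x$. If $E$ had two nonzero cohomology sheaves, a nonzero map from the highest to the lowest would give a class in $\Ext^{<0}(E,E)$. So $E$ is a shift of a module of finite length. This module has a nonzero endomorphism factoring through $\cO_x$, which must be invertible. Thus $E\simeq\cO_x[i]$ and $\kappa(x)=k$.
\end{proof}

\subsection{Existence of lifts}
\begin{theorem}\label{theorem-lifting}
Let $\Phi:\Perf(Y)\to\Perf(X)$ be fully faithful, and let $\cC$ be a smooth and proper category over $A$ with $\cC_k\simeq\Perf(X)$. Assume one of the following.
\begin{enumerate}
\item $\rH^0(Y,\biv_Y)=0$.
\item $\cC=\Perf(\cX)$ for a lift $\cX$ of $X$, and $\Phi$ is birational.
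\item $\cC=\Perf(\cX)$ for a lift $\cX$ of $X$, and $\Phi$ is $\Perf(B)$-linear for morphisms $X\to B\leftarrow Y$ to a variety $B$. Moreover, over a dense smooth open subset $B^\circ\subset B$, both morphisms are smooth with geometrically connected fibers, and
\[
\rH^1(X_b,\cO_{X_b})=0,\qquad\rH^0(Y_b,\biv_{Y_b})=0\qquad\text{for all }b\in B^\circ.
\]
\end{enumerate}
Then there are a lift $\cY$ of $Y$ to $A$, a $\bG_m$-gerbe $\beta$ on $\cY$ which is trivialized on $Y$, and a fully faithful functor $\widetilde\Phi:\Perf(\cY,\beta)\to\cC$ lifting $\Phi$. These data are unique up to isomorphism, and $\widetilde\Phi$ is an equivalence if $\Phi$ is.
\end{theorem}
\begin{proof}
We must show that the ideal $J$ of Theorem \ref{theorem-local} is zero. We may pass to the strict henselization and assume that $k$ is separably closed. It then suffices to verify condition (c) of Theorem \ref{theorem-local}(2) for one test set.

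In case (1), the empty set is a test set.

In case (2), let $\Phi(\cO_{y_0})\simeq\cO_{x_0}[i]$. By Proposition \ref{proposition-dictionary}, the functors $\Phi$ and $[i]$ realize $Y$ and $X$ as open subspaces of $M_k$. These subspaces meet, so their intersection is dense in $Y$. Choose a test set $\Sigma$ in the intersection. For $y\in\Sigma$ we have $\Phi(\cO_y)\simeq\cO_x[i]$ with $x\in X(k)$. Since $\cX$ is smooth and $A$ is henselian, $x$ extends to a section of $\cX$. The shifted structure sheaf of this section lifts $\Phi(\cO_y)$.

In case (3), choose a test set $\Sigma$ lying over $B^\circ$. Let $y\in\Sigma$ have image $b\in B^\circ(k)$. Base change along $b$ gives a functor $\Phi_b:\Perf(Y_b)\to\Perf(X_b)$. For $F,G\in\Perf(Y)$ we have
\[
\RHom_{Y_b}(F|_{Y_b},G|_{Y_b})=\RHom_Y(F,G\otimes_B\cO_b),
\]
and similarly on $X$. The restrictions $F|_{Y_b}$ generate $\Perf(Y_b)$, so $\Phi_b$ is fully faithful. By linearity over $B$, the object $\Phi(\cO_y)$ is the pushforward of $\Phi_b(\cO_y)$ along $X_b\subset X$.

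Fix $N$. The normal bundle of $X_b$ in $X$ is trivial, so its first cohomology vanishes. Hence $X_b$ lifts to a closed subspace $\cF\subset\cX_{A/\fm^N}$ which is smooth over $A/\fm^N$. Apply Theorem \ref{theorem-local}(2) to the category $\Perf(\cF)$, the embedding $\Phi_b$ and the empty test set. It shows that $\Phi_b(\cO_y)$ lifts to a perfect complex on $\cF$. The pushforward of this complex to $\cX_{A/\fm^N}$ is perfect and lifts $\Phi(\cO_y)$.
\end{proof}

\subsection{Comparison of deformation functors}
Let $\Lift_X(A)$ be the set of isomorphism classes of lifts of $X$ to $A$. On artinian rings this is the classical deformation functor of $X$.

\begin{theorem}\label{theorem-bijection}
A birational equivalence $\Phi:\Perf(Y)\to\Perf(X)$ induces a bijection
\[
\ell_\Phi:\Lift_X(A)\to\Lift_Y(A),
\]
functorial in $A$, and corresponding lifts have equivalent categories of perfect complexes over $A$. If $X$ and $Y$ are projective and $\omega_X$ or $\omega_X^{-1}$ is big, this applies to every equivalence.
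\end{theorem}
\begin{proof}
The last sentence is Lemma \ref{lemma-big}. Given a lift $\cX$, let $(\cY,\beta,\widetilde\Phi)$ be as in Theorem \ref{theorem-lifting}(2), and set $\ell_\Phi(\cX)=\cY$. This is well defined and functorial in $A$, by uniqueness.

We first remove the twist. If $\Phi(\cO_y)\simeq\cO_x[i]$ over $k^{\sep}$, then $\Phi^{-1}(\cO_X)$ has rank
\[
\epsilon=\chi(\Phi^{-1}\cO_X,\cO_y)=\chi(\cO_X,\cO_x[i])=\pm1.
\]
So the twisted perfect complex $\widetilde\Phi^{-1}(\cO_\cX)$ also has rank $\epsilon$. The line bundle
\[
\cL=\bigl(\det\widetilde\Phi^{-1}(\cO_\cX)\bigr)^{\otimes\epsilon}
\]
on $\beta$ has weight $-1$, so it belongs to $\Perf(\cY,\beta)$. Its restriction $L=(\det\Phi^{-1}\cO_X)^{\otimes\epsilon}$ to $Y$ does not depend on $\cX$. Therefore
\[
\widetilde\Phi(\cL\otimes-):\Perf(\cY)\to\Perf(\cX)
\]
is an equivalence which lifts $\Phi(L\otimes-)$.

Let $\Psi:\Perf(X)\to\Perf(Y)$ be the inverse of $\Phi(L\otimes-)$. It is again birational. We have just shown that it lifts to an equivalence $\Perf(\cX)\to\Perf(\cY)$. By uniqueness, $\ell_\Psi(\cY)=\cX$. Thus $\ell_\Psi\circ\ell_\Phi=\id$, and $\ell_\Psi$ is surjective. The same argument with $\Psi$ in place of $\Phi$ shows that $\ell_\Psi$ has a left inverse, so it is injective. Hence $\ell_\Psi$ and $\ell_\Phi$ are mutually inverse bijections.
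\end{proof}

Theorem \ref{theorem-intro-lifting} follows from Theorem \ref{theorem-lifting}(1) and Theorem \ref{theorem-bijection}.

\end{document}
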